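\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\one}{\mathbf{1}}

\title{Sharp Continuum Limits of Ollivier's Ricci Curvature on data clouds:\\ exact scalings and lossless global lower bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
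\noindent Let $\X$ be a sample of size $n$ from a smooth positive density on a closed $m$-dimensional manifold, $m\ge2$. We determine the order of the sampling error of Ollivier's Ricci curvature on the random geometric graph of radius $\eps$ over $\X$. The rescaled curvature is consistent, uniformly over pairs at distance of order $\eps$, if and only if $n\eps^{m+4}/\log n\to\infty$ and $n\eps^{2m-1}\to\infty$. Earlier results required $n\eps^{3m}\to\infty$. We prove that the graph inherits the manifold's curvature lower bound with no loss in the constant, as Garc\'ia Trillos and Weber anticipated, and we find the exact scaling under which it does so. We also find the exact scaling when the unmodified geodesic distance is used as the metric. For embedded manifolds, our error bounds for the graph metric can be achieved from Euclidean distances alone.
\end{abstract}

\noindent\textbf{Keywords:} Ollivier--Ricci curvature, random geometric graphs, curvature lower bounds, optimal matching, geometric inference.

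\section{Introduction}

Ollivier's Ricci curvature \cite{Oll} compares the distance between two points with the Wasserstein distance between their neighborhoods. It makes sense on any finite metric space, which makes it a candidate for reading the curvature of a manifold $\M$ off a sample $\X\subset\M$. Garc\'ia Trillos and Weber \cite{GTW} gave quantitative guarantees for this procedure. For $n$ uniform samples, neighborhoods of radius $\eps$ and a suitable graph metric, they showed that the discrete curvature divided by $\eps^2$ approximates a multiple of the Ricci curvature with error
\begin{equation}\label{eq:old}
O\Big(\eps+\frac{(\log n)^{p_m}}{n^{1/m}\eps^3}\Big),\qquad p_2=\tfrac34,\quad p_m=\tfrac1m\ \ (m\ge3).
\end{equation}
They also showed that a curvature lower bound $K$ on $\M$ passes to all pairs of data points, with the same error, but in the weakened form $s_KK$. The factor $s_K$ is below $1/12$ when $K>0$ and above $1$ when $K<0$. Two questions remain.

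\begin{problem}\label{p1}
What is the true size of the sampling error, and for which radii $\eps$ is the discrete curvature consistent?
\end{problem}

\begin{problem}\label{p2}
Does the graph inherit the lower bound $K$ itself? For which radii does it do so, and is a modified metric needed?
\end{problem}

We answer both, with matching upper and lower bounds, for every smooth positive sampling density. The bound \eqref{eq:old} charges in full for matching the sample to the underlying measure. However, transport between two nearby balls moves mass along almost parallel rays. Displacements along the rays add up to a linear statistic of the sample, and displacements across the rays are paid for only quadratically. The relevant matching problem therefore has quadratic cost and dimension $m-1$. The factor $s_K$ is removed by a separate argument, which merges consecutive short jumps of a transport plan.

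\subsection{Outline}
Section \ref{sec:bg} fixes notation and section \ref{sec:dist} describes the metrics on $\X$. The results are stated in section \ref{sec:main} and compared with the literature in section \ref{sec:rel}. Section \ref{sec:proofs} contains the proofs. Section \ref{sec:app} gives an application to heat flows, and section \ref{sec:concl} lists what is left open. The appendix analyzes a distance estimator.

\section{Background and Notation}\label{sec:bg}

\subsection{Notions from Differential Geometry}
Throughout, $\M$ is a smooth, compact, connected Riemannian manifold without boundary, of dimension $m\ge2$, with geodesic distance $d_\M$. We fix a probability measure $\mu=\rho\,\mathrm{vol}$ with $\rho$ smooth and positive. For a unit tangent vector $v$ put
\[
\Rc(v):=\frac{\Ric(v,v)-2\nabla^2\log\rho\,(v,v)}{2(m+2)},\qquad K:=\min_{|v|=1}\Rc(v).
\]
Here $\Ric$ is the full trace of the curvature tensor, not divided by $m-1$. The Hessian term vanishes for uniform samples. For nearby points $x\neq y$, we write $v_{xy}$ for the unit velocity of the geodesic from $x$ to $y$ \emph{at its midpoint}. Using the velocity at $x$ instead changes $\Rc$ by $O(d_\M(x,y))$.

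\subsection{Curvature on Random Geometric Graphs}
Let $\X=\{x_1,\dots,x_n\}$ be i.i.d.\ with law $\mu$. For $x\in\M$ let $B_x$ be the closed geodesic ball of radius $\eps$, let $\mu_x:=\mu(\cdot\,|B_x)$, and let $\mu_x^n$ be the uniform distribution on $\X\cap B_x$. With $W_1$ the Wasserstein distance of $d_\M$, set
\[
\kappa_n(x,y):=1-\frac{W_1(\mu^n_x,\mu^n_y)}{d_\M(x,y)} .
\]
The curvature studied in \cite{GTW} uses an approximation $\hat d$ of $d_\M$ and a graph metric $d_G$, both described in section \ref{sec:dist}. Let $\mu_x^G$ be uniform on $\{z\in\X:\hat d(x,z)\le\eps\}$, let $W_{1,G}$ be the Wasserstein distance of $d_G$, and set
\[
\kappa_G(x,y):=1-\frac{W_{1,G}(\mu^G_x,\mu^G_y)}{d_G(x,y)} .
\]

We abbreviate
\[
N:=n\eps^m,\qquad k:=m-1,\qquad \bar k:=\max(k,4),\qquad k_q:=k+2/q\quad(2\le q\le\infty).
\]
The unit ball of $\R^j$ is $\B^j$, and $\T_{\mathsf c}$ denotes the optimal transport cost for a cost function $\mathsf c$. Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, may change from line to line. They depend only on $\M$ (with its embedding, if there is one), on $\rho$, and on the fixed parameters $\psi,c_0,c_1,q,\alpha$ introduced below.

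\section{Distance functions over $\X$}\label{sec:dist}

Fix $0<c_0\le1$ and $c_1\ge2+4c_0$, and put $\delta_0:=c_0\eps$ and $\delta_1:=c_1\eps$.

\subsection{Assumptions on $\hat d$}
Let $\Pi$ be the projection of $\R$ onto $[c_*\eps,2c_1\eps]$, where $c_*>0$ is a small constant chosen in \eqref{eq:a0}.

\begin{definition}
A symmetric function $\hat d:\X\times\X\to[0,\infty)$ that vanishes on the diagonal has \emph{accuracy} $\beta\in[0,1]$ if $|\Pi(\hat d)-\Pi(d_\M)|\le\beta\eps^3$ on $\X\times\X$.
\end{definition}

This is a version of the oracle assumption of \cite{GTW}; the choice $\hat d=d_\M$ has $\beta=0$. If $\M$ is isometrically embedded in $\R^d$, no oracle is needed. Let $h_{xy}$ be the distance from $(x+y)/2$ to the convex hull of its $\lceil\log^2n\rceil$ nearest data points, and use the classical chord and sagitta approximation of arc length,
\begin{equation}\label{eq:dhat}
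\hat d(x,y):=\sqrt{|x-y|^2+\tfrac{16}{3}h_{xy}^2}.
\end{equation}
Its accuracy is given in Proposition \ref{prop:est}.

\subsection{Definition of $d_G$}
\begin{assumption}\label{as:psi}
The profile $\psi:[0,\infty)\to(0,\infty)$ is $C^2$, convex and non-decreasing, and $\psi(s)=s$ for $s\ge1$.
\end{assumption}

Put $\Psi(s):=\delta_0\psi(s/\delta_0)$. Following \cite{GTW}, we call two distinct data points \emph{linked} if $\hat d(x,y)\le\delta_1$, give the link the length $\Psi(\hat d(x,y))$, and let $d_G$ be the shortest path metric. We write
\[
\Psi(\eps s)=\eps\,(s+\phi(s)),\qquad \phi(s):=c_0\psi(s/c_0)-s .
\]
The surcharge $\phi$ is non-negative and non-increasing, and it vanishes on $[c_0,\infty)$. Hence $\Psi$ is non-decreasing, $1$-Lipschitz and subadditive. We will have $c_*\le\phi(0)\le c_0$.

\begin{definition}
Let $2\le q<\infty$. The profile has \emph{order $q$} if $\phi^{1/q}$ is Lipschitz. It has \emph{exact order $q$} if, in addition, $\phi(s)\ge c(c_0-s)_+^q$.
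\end{definition}

Every profile has order $2$: minimizing the right side of $0\le\phi(s)+\phi'(s)x+Cx^2$ over $x\ge0$ gives $\phi'^2\le4C\phi$. An exact order is larger than $2$, because $\phi''(c_0)=0$. The example $\psi(s)=s+\frac14(1-s)_+^3$ of \cite{GTW} has exact order $3$.

\begin{lemma}\label{lem:dG}
Let $\hat d$ have accuracy $\beta$, let $\eps$ be small, and let $z,z'\in\X$.
\begin{enumerate}
\item[(a)] $d_G(z,z')\ge(1-C\beta\eps^2)\,d_\M(z,z')$.
\item[(b)] If $d_\M(z,z')\le s\eps$ and $c_*\le s\le c_1-c_0/2$, then $d_G(z,z')\le\eps(s+\phi(s)+\beta\eps^2)$.
\item[(c)] If $\hat d=d_\M$ and $z\ne z'$, then $d_G(z,z')\ge\Psi(d_\M(z,z'))$, with equality for linked points.
\end{enumerate}
\end{lemma}
\begin{proof}
On a link, $\Psi(\hat d)\ge\max(\hat d,\eps\phi(0))\ge\Pi(\hat d)\ge d_\M-\beta\eps^3$. Since $\Psi\ge\eps\phi(0)$, this gives $d_\M\le(1+C\beta\eps^2)\Psi(\hat d)$, and (a) follows by summing along paths. In (b), $\hat d(z,z')\le s\eps+\beta\eps^3\le\delta_1$, so we may use the direct link. Part (c) follows from monotonicity and subadditivity of $\Psi$.
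\end{proof}

\section{Main Results and Discussion}\label{sec:main}

Fix $\alpha>1$. Besides Assumption \ref{as:psi}, our only standing hypothesis is that $\eps$ lies above the connectivity scale.

\begin{assumption}\label{as:scale}
The radius $\eps$ is smaller than a small constant, and $n\eps^m/\log n$ is larger than a large constant.
\end{assumption}

The uniform error terms are
\begin{equation}\label{eq:Eq}
E_q:=\sqrt{\frac{\log n}{n\eps^{m+4}}}+\frac{1}{\eps^2\,(n\eps^m)^{2/(m-1+2/q)}},\qquad 2\le q\le\infty .
\end{equation}
The second summand is dominated by the first when $m\le4$, and also when $m=5$ and $q=\infty$.

\subsection{Pointwise Consistency}

We begin with Problem \ref{p1}. The first theorem concerns a single pair, which may be much closer than $\eps$.

\begin{theorem}[Pointwise consistency, geodesic distance]\label{thm:pair}
Condition on $x_1=x$ and $x_2=y$, where $0<\delta:=d_\M(x,y)\le c_1\eps$. Put $N_\delta:=n\eps^{m-1}\delta$, let $1\le\lambda\le cN_\delta$, and set
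\[
\mathcal E:=\frac1{\eps^2}\Big(\sqrt{\lambda/N_\delta}+N_\delta^{-2/(m-1)}\Big).
\]
\begin{enumerate}
\item[(i)] With probability at least $1-Ce^{-\lambda}$, we have $|\eps^{-2}\kappa_n(x,y)-\Rc(v_{xy})|\le C(\eps^2+\mathcal E)$.
\item[(ii)] With probability at least $e^{-C\lambda}$, we have $\eps^{-2}\kappa_n(x,y)-\Rc(v_{xy})\le C\eps^2-c\,\mathcal E$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Pointwise consistency, graph metric]\label{thm:point}
Define
\[
\mathrm{Err}:=\max\Big\{\,\big|\eps^{-2}\kappa_G(x,y)-\Rc(v_{xy})\big|\;:\;x,y\in\X,\ 2\delta_0\le d_\M(x,y)\le\delta_1/2\Big\}.
\]
\begin{enumerate}
\item[(i)] Let $\beta\in[0,1]$. With probability at least $1-Cn^{-\alpha}$, every $\hat d$ of accuracy $\beta$ gives
\[
\mathrm{Err}\le C(\beta+\eps^2+E_\infty).
\]
\item[(ii)] If $\hat d=d_\M$, then $\mathrm{Err}\ge cE_\infty-C\eps^2$ with probability at least $1-Cn^{-\alpha}-\exp(-c\eps^{-m/4})$.
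\end{enumerate}
\end{theorem}

For $\beta=0$, optimizing over $\eps$ gives the error $(\log n/n)^{2/(m+8)}$ if $m\le5$ and $n^{-2/(3m-2)}$ if $m\ge6$. Up to logarithms, the best that \eqref{eq:old} gives is $n^{-1/(4m)}$.

\subsection{Global Curvature Lower Bounds}

Next we treat Problem \ref{p2}. Part (i) below applies to every profile allowed in \cite{GTW}, with $q=2$, and to either sign of $K$.

\begin{theorem}[Global lower bounds, graph metric]\label{thm:global}
\leavevmode
\begin{enumerate}
\item[(i)] Let $\psi$ have order $q$ and let $\beta\in[0,1]$. With probability at least $1-Cn^{-\alpha}$, every $\hat d$ of accuracy $\beta$ gives
\[
\frac{\kappa_G(x,y)}{\eps^2}\ge K-C(\beta+\eps^2+E_q)\qquad\text{for all distinct }x,y\in\X .
\]
\item[(ii)] Let $\psi$ have exact order $q$ and let $\hat d=d_\M$. With probability at least $1-Cn^{-\alpha}-\exp(-c\eps^{-m/4})$,
\[
\min_{x\neq y}\frac{\kappa_G(x,y)}{\eps^2}\le K-cE_q+C\eps .
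\]
For an arbitrary profile the same holds with $E_\infty$ in place of $E_q$.
\end{enumerate}
\end{theorem}

The exact scalings follow at once from Theorems \ref{thm:point} and \ref{thm:global}.

\begin{corollary}\label{cor:thr}
Let $\hat d=d_\M$, and let $n\to\infty$ and $\eps\to0$ under Assumption \ref{as:scale}. Then $\mathrm{Err}\to0$ in probability if and only if
\[
n\eps^{m+4}/\log n\to\infty\quad\text{and}\quad n\eps^{2m-1}\to\infty .
\]
If $\psi$ has exact order $q$, then $\min_{x\ne y}\eps^{-2}\kappa_G(x,y)\to K$ in probability if and only if
\[
n\eps^{m+4}/\log n\to\infty\quad\text{and}\quad n\eps^{2m-1+2/q}\to\infty .
\]
\end{corollary}

Thus, from dimension five on, the global threshold depends on how $\psi$ touches the diagonal. The profile was introduced in \cite{GTW} because no global bound was available for $d_\M$ itself. The next theorem says exactly when one can do without it.

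\begin{theorem}[Global lower bounds, geodesic distance]\label{thm:plain}
Let $n\to\infty$ and $\eps\to0$ under Assumption \ref{as:scale}. The following are equivalent:
\begin{enumerate}
\item[(a)] $n^{1-2/m}\,\eps^{\max(m+3,\,2m-2)}\to\infty$;
\item[(b)] $\max\{|\eps^{-2}\kappa_n(x,y)-\Rc(v_{xy})|: x,y\in\X,\ 0<d_\M(x,y)\le\eps\}\to0$ in probability;
\item[(c)] $\min_{x\ne y}\eps^{-2}\kappa_n(x,y)\to K$ in probability.
\end{enumerate}
In particular, (b) and (c) always fail on surfaces.
\end{theorem}

\subsection{A data-driven choice of $\hat d$}

\begin{proposition}\label{prop:est}
Let $\M$ be isometrically embedded in $\R^d$ and suppose $E_\infty\le1$. With probability at least $1-Cn^{-\alpha}$, the function \eqref{eq:dhat} has accuracy $\beta=C(\eps^2+N^{-1/\bar k})=O(\eps^2+E_\infty)$.
\end{proposition}

With this $\hat d$, the curvature $\kappa_G$ depends only on the Euclidean distances between data points, and the term $\beta$ can be dropped from Theorems \ref{thm:point}(i) and \ref{thm:global}(i).

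\section{Related Work}\label{sec:rel}

The expansion of $W_1(\mu_x,\mu_y)$ for constant $\rho$ is due to Ollivier \cite{Oll}. We take from him the signed distance to a hypersurface as dual potential, and the propagation of curvature bounds along shortest paths. Arnaudon, Li and Petko \cite{ALP} identified the limit $\Rc$ for non-constant $\rho$ and proved an asymptotic result for non-uniform samples.

Convergence on random geometric graphs was first proved by van der Hoorn, Lippner, Trugenberger and Krioukov \cite{HLTK}, for Ollivier balls of radius polynomially larger than $n^{-1/(3m)}$. The work closest to ours is \cite{GTW}. We use its metric $d_G$, and our proof of Theorem \ref{thm:global}(i) follows it for very short and very long links. Hickok and Blumberg \cite{HB} extended estimates of the type \eqref{eq:old} to edges of all lengths, for $\eps$ polynomially larger than $n^{-1/(6m)}$. The papers \cite{HLTK,HB} use shortest path metrics that differ from the two metrics considered here.

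Empirical transport costs between \emph{distinct} measures are known to converge faster than the empirical measures themselves, with exponent $2/m$ in high dimension \cite{CRLVP,MNW}, and to adapt to low-dimensional structure \cite{HSM}. In our setting the supports overlap, the cost is not smooth, and the exponent is $2/(m-1)$. Our matching lemma combines the multiscale scheme of \cite{AKT} with the comparison of Wasserstein and negative Sobolev norms in \cite{Pey,Led}. Minimax estimators of geodesic distance are constructed in \cite{ABL}, and local convex hulls are used for manifold estimation in \cite{Div}; \eqref{eq:dhat} is just a simple estimator that is accurate enough for us.

\section{Nonasymptotic Guarantees on Curvature Consistency}\label{sec:proofs}

After the preliminaries we prove the global bound, then the pointwise bounds, then their optimality, and finally Theorem \ref{thm:plain}.

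\subsection{Preliminaries}

\subsubsection{Some lemmas from optimal transport theory}

\begin{lemma}[cf.\ \cite{Pey,Led}]\label{lem:peyre}
Let $P$ be a convex body in a Euclidean space, and let $\nu$ be a probability measure on $P$ whose density is comparable to a non-negative concave function. For $2\le p<\infty$ and every probability measure $f\nu$,
\[
W_p(f\nu,\nu)\le C\operatorname{diam}(P)\,\|f-1\|_{L^p(\nu)},
\]
where $C$ depends only on $p$ and the constant of comparability.
\end{lemma}
\begin{proof}
Let $p'=p/(p-1)$. By \cite[Theorem 1.1]{FNT}, the inequality
\[
\inf_{s\in\R}\|\varphi-s\|_{L^{p'}}\le C_p\operatorname{diam}(P)\|\nabla\varphi\|_{L^{p'}}
\]
holds for Lipschitz $\varphi$ and any log-concave weight on $P$. It therefore holds for $\nu$, with a larger constant. By Hahn--Banach there is a vector field $V$ with $\int\varphi(f-1)\,d\nu=\int\nabla\varphi\cdot V\,d\nu$ for all such $\varphi$ and $\|V\|_{L^p(\nu)}\le C\operatorname{diam}(P)\|f-1\|_{L^p(\nu)}$. The curve $\nu_s=(1-s+sf)\nu$ solves the continuity equation with velocity $V/(1-s+sf)$, whose $L^p(\nu_s)$ norm is at most $(1-s)^{1/p-1}\|V\|_{L^p(\nu)}$. This norm bounds the $W_p$-speed of the curve \cite[Theorem 8.3.1]{AGS}. Integrate over $s\in[0,1]$.
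\end{proof}

Write points of $\B^m$ as $w=(w_1,b)\in\R\times\R^k$, and let $\ell(b):=2\sqrt{(1-|b|^2)_+}$ be the length of the chord over $b$. For fixed $\eta\in(0,1)$ define the costs
\[
\mathsf c_q:=|b-b'|^2+|w_1-w_1'|^q\quad(2\le q<\infty),\qquad
\mathsf c_\infty:=|b-b'|^2+\one\{|w_1-w_1'|>\eta\}.
\]

\begin{lemma}\label{lem:match}
Let $\hat\nu$ be the empirical measure of $l$ i.i.d.\ points with law $\nu$.
\begin{enumerate}
\item[(a)] If $\nu$ has density $\asymp1$ on $\B^m$, then $\E\,\T_{\mathsf c_q}(\hat\nu,\nu)\le C_\eta\,l^{-2/\max(k_q,4)}$ for $2\le q\le\infty$.
\item[(b)] If $\nu$ has density $\asymp\min(1,\ell/a)$ on $\B^k$, then $\E\,W_{10}^{10}(\hat\nu,\nu)\le Cl^{-10/\bar k}$, uniformly in $a\in(0,1]$.
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts we choose nested partitions $\mathcal P_0,\dots,\mathcal P_J$ into convex cells, with $\mathcal P_0$ trivial and $J\ge1$. Put $\nu^j:=\sum_{R\in\mathcal P_j}\hat\nu(R)\,\nu(\cdot|R)$ and $\nu^{J+1}:=\hat\nu$. \emph{Move $j$} transports $\nu^j$ to $\nu^{j+1}$ within the cells of $\mathcal P_j$. Gluing the moves couples $\nu^0=\nu$ with $\hat\nu$. Norms of moves are taken over both the sample and the coupling. For $j<J$ and a cell $R\in\mathcal P_j$ with $l_R\ge1$ points, we apply Lemma \ref{lem:peyre} to $\nu(\cdot|R)$ and the function $f_R$ that equals $\hat\nu(R'|R)/\nu(R'|R)$ on each child $R'$.

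(a) Let $k'=\max(k_q,4)$ and $2^{Jk'}\asymp l$. For $j\ge1$, intersect $\B^m$ with the dyadic boxes of side $2^{-j}$ in the $b$ variables and side $s_j$ in $w_1$, where $s_j$ is the largest power of $2$ not exceeding $\frac\eta2 2^{-2j/q}$. Then $|\mathcal P_j|\le C2^{jk'}$. Before applying Lemma \ref{lem:peyre} with $p=2$, rescale each box to a unit cube, and let $\xi_j$ be move $j$ in the rescaled coordinates; move $0$ is not rescaled. Given $l_R$, the mean of $\|f_R-1\|_{L^2}^2$ is at most the number of children of $R$ divided by $l_R$. Hence
\[
|\xi_j|\le C,\qquad \E|\xi_j|^2\le C2^{jk'}/l\le C2^{-4(J-j)},
\]
and this is trivially true for $j=J$. The $b$-component of move $j$ thus has $L^2$ norm at most $C2^{-j}2^{-2(J-j)}$, and these norms sum to $O(2^{-J})$. For $q<\infty$, the $w_1$-component has $L^q$ norm at most $C(2^{-2j}2^{-4(J-j)})^{1/q}$, and these norms sum to $O(2^{-2J/q})$. For $q=\infty$, all moves after move $0$ stay in one cell of $\mathcal P_1$. So $|w_1-w_1'|>\eta$ forces $|\xi_0|>\eta/2$, which has probability $O(1/l)$. In all cases the expected cost is $O(2^{-2J})$.

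(b) The radial bi-Lipschitz map from $\B^k$ to $[-1,1]^k$ reduces the claim to a density on the cube comparable to the concave function $\omega=\min(1,\sqrt{1-|b|_\infty}/a)$. We use dyadic cubes, with $2^{J\bar k}\asymp l$. A non-negative concave function on a cube is at least a quarter of its maximum on the concentric cube of half the side. Therefore $\nu(R'|R)\ge c$ for every child, and binomial moment bounds give
\[
\E\big[\|f_R-1\|_{L^{10}}^{10}\,\big|\,l_R\big]\le Cl_R^{-5}\le Cl_R^{-11/4}.
\]
If $Z$ is binomial with parameters $l-1$ and $\nu(R)$, then $\E(1+Z)^{-3}\le6(l\nu(R))^{-3}$. Hence
\[
\E\big[\hat\nu(R)\,l_R^{-11/4};\,l_R\ge1\big]=\nu(R)\,\E(1+Z)^{-11/4}\le Cl^{-11/4}\nu(R)^{-7/4}.
\]
Since $\int\omega^{-7/4}\le C$, Jensen's inequality gives $\sum_{R\in\mathcal P_j}\nu(R)^{-7/4}\le C2^{11jk/4}$. So move $j$ has $L^{10}$ norm at most $C2^{-j}(2^{j\bar k}/l)^{11/40}\le C2^{-J}2^{-(J-j)/10}$. These norms sum to $O(2^{-J})$.
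\end{proof}

If $0\le\mathsf c\le C$, then changing one point changes $\T_{\mathsf c}(\hat\nu,\nu)$ by at most $C/l$. By McDiarmid's inequality,
\begin{equation}\label{eq:mcd}
\T_{\mathsf c}(\hat\nu,\nu)\le\E\,\T_{\mathsf c}(\hat\nu,\nu)+C\sqrt{\lambda/l}\qquad\text{with probability at least }1-e^{-\lambda}.
\end{equation}

\subsubsection{The geometry of two nearby balls}

Fix $x,y\in\M$ at distance $\delta=a\eps$, where $0<a\le c_1$, so that $N_\delta=aN$. Let $\gamma$ be the unit speed geodesic with $\gamma(-\delta/2)=x$ and $\gamma(\delta/2)=y$. Put $o:=\gamma(0)$ and $\Rc:=\Rc(v_{xy})$. A parallel orthonormal frame with first vector $\dot\gamma$ identifies each $T_{\gamma(s)}\M$ with $\R\times\R^k$. Write $\nabla\log\rho(o)=\zeta=(\zeta_1,\zeta')$.

Let $\Sigma$ be the local hypersurface $\exp_o(\{0\}\times\R^k)$, and let $T$ be the signed distance to $\Sigma$, with $T(\gamma(s))=s$. For $z$ near $o$ define coordinates $(t,u)$ by requiring that $T(z)=\eps t$ and that $\exp_o(0,\eps u)$ be the point of $\Sigma$ closest to $z$. By compactness of the frame bundle, all estimates below are uniform in $x,y$. For $z,z'\in B_x\cup B_y$ put
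\[
\Delta t:=t(z')-t(z),\quad \Delta u:=u(z')-u(z),\quad D:=d_\M(z,z')/\eps,\quad \ex:=D-\Delta t .
\]
We call $\ex$ the \emph{excess} of the jump from $z$ to $z'$.

\begin{lemma}\label{lem:geo}
\leavevmode
\begin{enumerate}
\item[(a)] $(t,u)(\exp_{\gamma(s)}\eps w)=(s/\eps,0)+w+O(\eps^2)$ for $|s|\le\delta/2$ and $w\in\B^m$.
\item[(b)] $\Delta t^2+\frac12|\Delta u|^2\le D^2\le\Delta t^2+2|\Delta u|^2$. In particular $\ex\ge c|\Delta u|^2$, and for $g,\eta>0$,
\begin{equation}\label{eq:ex}
\Delta t\ge g-\eta\ \text{ and }\ |\Delta u|\le\eta\quad\Longrightarrow\quad \ex\le8\min(\eta,\eta^2/g).
\end{equation}
\item[(c)] The laws $\nu_x$ and $\nu_y$ of $\eps^{-1}\exp_x^{-1}$ under $\mu_x$ and of $\eps^{-1}\exp_y^{-1}$ under $\mu_y$ both have density $|\B^m|^{-1}(1+\eps\,\zeta\cdot w+O(\eps^2))$.
\item[(d)] $\int t\,d(\mu_y-\mu_x)=a\,(1-\eps^2\Rc+O(\eps^4))$.
\end{enumerate}
\end{lemma}
\begin{proof}
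In the coordinates $(\eps t,\eps u)$ the metric is $dT^2$ plus a metric on the level sets of $T$. The second fundamental form of $\Sigma$ vanishes at $o$, and the coordinates on $\Sigma$ are normal coordinates. So the Christoffel symbols vanish at $o$. Within distance $C\eps$ of $o$ they are $O(\eps)$, and the metric is Euclidean up to $O(\eps^2)$. The equations for geodesics and parallel transport give (a). Comparison with constant metrics gives the first claim of (b), and $\ex\ge c|\Delta u|^2$ follows because $D\le C$. In \eqref{eq:ex}, if $g\ge2\eta$ then $\ex\le|\Delta u|^2/\Delta t\le2\eta^2/g$; otherwise $\ex\le2(\Delta t)_-+2|\Delta u|\le4\eta$.

In normal coordinates at $\gamma(s)$, the measure $\mu$ has density $\varrho(s,\xi)=\rho(\exp_{\gamma(s)}\xi)(1+O(|\xi|^2))$. This gives (c). The function
\[
F(s,\eps):=\int T\,d\mu_{\gamma(s)}=\frac{\int_{\B^m}T(\exp_{\gamma(s)}\eps w)\,\varrho(s,\eps w)\,dw}{\int_{\B^m}\varrho(s,\eps w)\,dw}
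\]
is smooth and even in $\eps$. Taylor expansion gives, with $F_4$ smooth,
\[
F(s,\eps)=s+\frac{\eps^2}{2(m+2)}H(s)+\eps^4F_4(s,\eps),\qquad H:=\big(\Delta_\M T+2\langle\nabla\log\rho,\nabla T\rangle\big)\circ\gamma .
\]
Since $|\nabla T|=1$, Bochner's formula reads $\langle\nabla\Delta_\M T,\nabla T\rangle=-|\nabla^2T|^2-\Ric(\nabla T,\nabla T)$. Also $\nabla^2T(o)=0$, and $\nabla T=\dot\gamma$ along $\gamma$. Therefore $H'(0)=-2(m+2)\Rc$. Now (d) follows from $H(\delta/2)-H(-\delta/2)=\delta H'(0)+O(\delta^3)$.
\end{proof}

When $a$ is small, most of the transport takes place between the lunes
\[
L_+:=B_y\setminus B_x,\qquad L_-:=B_x\setminus B_y .
\]
Put $\sigma_\pm:=\mu(\cdot|L_\pm)$. We give the point $\exp_x(\eps(w_1,b))\in B_x$ the \emph{label} $b$. The law $\nu_0$ of this label under $\mu_x$ has density $f_0=\ell\,(1+O(\eps))/|\B^m|$. The next lemma provides separate labels for the lunes.

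\begin{lemma}\label{lem:lune}
There are labels $b:L_\pm\to\B^k$, with $b=u+O(\eps^2)$ and with laws $\nu_\pm$ under $\sigma_\pm$, such that:
\begin{enumerate}
\item[(a)] $\mu(L_\pm)\asymp a\eps^m$, the densities of $\nu_\pm$ are $\asymp\min(1,\ell/a)$, and $\operatorname{Var}_{\sigma_+}(t)\ge c$.
\item[(b)] If $a\le1$, then $\vartheta:=1-\mu(L_-)/\mu(L_+)$ is $O(\eps)$, and $(1-\vartheta)\nu_-+\vartheta\nu_0=(1+O(\eps^2))\nu_+$.
\item[(c)] If $a\le1$, then $\pm t\ge\frac12|\ell(b)-a|-C\eps^2$ on $L_\pm$, and $\sigma_+(|t|+\eps^2\le\theta)\le C\theta^2$ for all $\theta>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $z$ within $C\eps$ of $o$, the function $Q(s)=\frac12d_\M(\gamma(s),z)^2$ satisfies $Q''=1+O(\eps^2)$. So each $z\in L_+$ enters the moving ball $B_{\gamma(s)}$ at a unique time $s=\delta/2-\eps\tau$, with $0\le\tau<a$. At that time $z=\exp_{\gamma(s)}(\eps w)$ with $|w|=1$ and $Q'(s)=-\eps w_1\le0$. Thus $w=(\ell(b)/2,b)$, which defines the label. Conversely, the point with parameters $(\tau,b)\in[0,a)\times\B^k$ lies outside $B_x$. It lies in $B_y$ exactly when $Q(\delta/2)\le Q(s)$, that is, when $\tau(1+O(\eps^2))\le\ell(b)$. So, with $\ell_a:=\min(a,\ell)$, the set of admissible $\tau$ lies between the two intervals $[0,\ell_a(b)(1\mp C\eps^2)]$. By Lemma \ref{lem:geo}(a),
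\begin{equation}\label{eq:tlune}
t=\tfrac12(a+\ell(b))-\tau+O(\eps^2),\qquad u=b+O(\eps^2).
\end{equation}
By the first variation formula, the moving sphere has normal velocity $w_1$ at $z$. On the unit sphere, $w_1\,dS(w)=db$. Hence
\[
d\mu=\eps^m\varrho(s,\eps w)\,d\tau\,db=\rho(o)\eps^m\big(1+\eps\zeta_1t+\eps\zeta'\cdot b+O(\eps^2)\big)\,d\tau\,db .
\]
We treat $L_-$ in the same way after reversing $\gamma$. Note that $\int_0^{\ell_a}(\frac{a+\ell}2-\tau)\,d\tau=a\ell/2$. So the images of $\mu|_{L_\pm}$ under the labels have densities
\[
f_\pm=\rho(o)\eps^m\Big((1+\eps\zeta'\cdot b)\,\ell_a\pm\tfrac12\eps\zeta_1a\ell+O(\eps^2\ell_a)\Big).
\]
As $a\ell\le C\ell_a$, the first two claims of (a) follow. Under $\sigma_+$, the law of $(\tau,b)$ dominates a constant multiple of the uniform law on $[0,\min(a,1)/2]\times\{\ell\ge1\}$. With \eqref{eq:tlune}, this gives the variance bound.

Integrating $f_+-f_-$ gives $\mu(L_+)-\mu(L_-)=\rho(o)\eps^ma\,(\eps\zeta_1|\B^m|+O(\eps^2))$. Thus $\vartheta=O(\eps)$ and $f_-+(\mu(L_+)-\mu(L_-))f_0=(1+O(\eps^2))f_+$, which is (b).

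The first claim of (c) follows from \eqref{eq:tlune} and $\tau\le\ell_a+C\eps^2$. For the second we may assume $\eps^2\le\theta\le c$. Then $|t|\le\theta$ forces $|a-\tau|\le C\theta$ and $|\ell(b)-a|\le C\theta$. Since $|b|^2=1-\ell^2/4$, these conditions define a set of parameters of measure at most $C\min(a,\theta)\cdot\theta(a+\theta)\le Ca\theta^2$.
\end{proof}

\subsubsection{Transport between two sampled balls}\label{sec:local}

We keep $x,y$ fixed and let $1\le\lambda\le cN_\delta$. Here and in Proposition \ref{prop:low}, the sample may be any collection of $n'$ i.i.d.\ points from $\mu(\cdot|\Omega)$, where $\Omega\supset B_x\cup B_y$ and $n/4\le n'/\mu(\Omega)\le2n$. Let $n_\pm,n_x,n_y$ be the numbers of points in $L_\pm,B_x,B_y$.

When the centers depend on two data points, we condition on these and use the others as the sample. On the events constructed below, $n_x,n_y\asymp N$. Putting the two points back therefore changes $\mu_x^n,\mu_y^n$ by $O(1/N)$ in total variation, and transport distances by $O(\delta/N_\delta)$. This is absorbed by our error terms and will not be mentioned again.

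Define
\[
S:=\int t\,d(\mu^n_y-\mu^n_x),\qquad r_q:=\eps^4+\sqrt{\lambda/N_\delta}+N_\delta^{-2/k_q}.
\]
Every coupling $\pi$ of $\mu_x^n$ and $\mu_y^n$ satisfies
\begin{equation}\label{eq:split}
\int D\,d\pi=S+\int\ex\,d\pi\ \ge\ S .
\end{equation}

\begin{lemma}\label{lem:lin}
Let $f$ be a fixed function with $|f|\le C$. With probability at least $1-Ce^{-\lambda}$, the counts $n_\pm,n_x,n_y$ equal their means up to a factor $1+O(\sqrt{\lambda/N_\delta})$, and
\[
\int f\,d(\mu_y^n-\mu_x^n)=\int f\,d(\mu_y-\mu_x)+O\big(a\sqrt{\lambda/N_\delta}\big).
\]
For $f=t$ this gives $S/a=1-\eps^2\Rc+O(\eps^4+\sqrt{\lambda/N_\delta})$.
\end{lemma}
\begin{proof}
We have
\[
\int f\,d(\mu_y-\mu_x)=\frac1{\mu(B_y)}\int(\one_{L_+}-\one_{L_-})\Big(f-\int f\,d\mu_x\Big)d\mu,
\]
and the same identity holds for the empirical measure, normalized to have mass $\mu(\Omega)$. By Bernstein's inequality, the empirical integrals of $1$ and $f$ have errors $O(a\eps^m\sqrt{\lambda/N_\delta})$ over the lunes and $O(\eps^m\sqrt{\lambda/N})$ over the balls. The last claim uses Lemma \ref{lem:geo}(d).
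\end{proof}

\begin{proposition}[Centers at distance of order $\eps$]\label{prop:meso}
Fix $a_0>0$ and $q\in[2,\infty]$, and let $a_0\le a\le c_1$. With probability at least $1-Ce^{-\lambda}$ there is a coupling $\pi$ of $\mu_x^n$ and $\mu_y^n$ such that
\[
\int D\,d\pi\le a(1-\eps^2\Rc)+Cr_q,\qquad \pi(|D-a|>a_0/2)\le Cr_q,
\]
and, if $q<\infty$, also $\int|D-a|^q\,d\pi\le Cr_q$. The constants depend on $a_0$.
\end{proposition}
\begin{proof}
Write $z=\exp_x(\eps w)$ and $z'=\exp_y(\eps w')$. In these coordinates $\mu_x^n$, given $n_x$, is an empirical measure of $\nu_x$, and likewise for $y$. Apply Lemma \ref{lem:match}(a) with $\eta=a_0/20$, and \eqref{eq:mcd}, to each of them; no independence between the two is needed. By Lemmas \ref{lem:peyre} and \ref{lem:geo}(c), $\T_{\mathsf c_q}(\nu_x,\nu_y)\le CW_2^2(\nu_x,\nu_y)\le C\eps^4$. Glue the three couplings to obtain $\pi$. Then $\int|b-b'|^2d\pi$, $\pi(|w_1-w_1'|>3\eta)$ and, for finite $q$, $\int|w_1-w_1'|^qd\pi$ are all $O(r_q)$. By Lemma \ref{lem:geo},
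\[
\Delta t=a+w_1'-w_1+O(\eps^2),\qquad \Delta u=b'-b+O(\eps^2),\qquad |D-a|\le|\Delta t-a|+2|\Delta u| .
\]
The last two claims follow. If $|w_1-w_1'|\le3\eta$, then $\Delta t\ge a_0/2$ and so $\ex\le C|\Delta u|^2$. Otherwise $\ex\le C$. Thus $\int\ex\,d\pi\le Cr_q$, and the first claim follows from \eqref{eq:split} and Lemma \ref{lem:lin}.
\end{proof}

\begin{proposition}[Close centers]\label{prop:short}
If $a\le1$, then $W_1(\mu_x^n,\mu_y^n)\le\eps(S+Car_\infty)$ with probability at least $1-Ce^{-\lambda}$.
\end{proposition}
\begin{proof}
The claim is symmetric in $x$ and $y$, so we may assume $\vartheta\ge0$. Let $\sigma_\pm^n$ be uniform on the sample points in $L_\pm$. Then
\begin{equation}\label{eq:diff}
\mu_y^n-\mu_x^n=\frac{n_+}{n_y}\Big(\sigma_+^n-(1-\hat\vartheta)\sigma_-^n-\hat\vartheta\mu_x^n\Big),\qquad \hat\vartheta:=1-\frac{n_-}{n_+}.
\end{equation}
By Lemma \ref{lem:lin} we may assume $n_+/n_y\le Ca$ and $|\hat\vartheta-\vartheta|\le Cr_\infty$.

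Put $h:=N_\delta^{-1/\bar k}+\eps^2$, so that $h^2\le2r_\infty$, and put $\mathsf c:=\min(1,h^{-8}|b-b'|^{10})$. By Lemma \ref{lem:match}(b) and \eqref{eq:mcd}, the labels of $\sigma_+^n,\sigma_-^n,\mu_x^n$ can be transported to $\nu_+,\nu_-,\nu_0$ at $\mathsf c$-cost $O(r_\infty)$, with the required probability. By Lemmas \ref{lem:peyre} and \ref{lem:lune}(b), $W_{10}((1-\vartheta)\nu_-+\vartheta\nu_0,\nu_+)\le C\eps^2\le Ch$. Gluing gives a coupling $\pi$ of $(1-\vartheta)\sigma_-^n+\vartheta\mu_x^n$ with $\sigma_+^n$ such that $\int\mathsf c\,d\pi\le Cr_\infty$. Here the first marginal lives on the disjoint union of $L_-$ and $B_x$, each with its own labels.

We now bound the excess of a jump from $z$ to $z'\in L_+$. Put $\eta:=|b-b'|+\eps^2$ and note that $\min(1,h^{-8}\eta^{10})\le C(\mathsf c+h^2)$.

Suppose $z$ comes from $L_-$. Lemma \ref{lem:lune}(c) gives $\Delta t\ge g-C\eta$, where $g:=|t(z')|+\eps^2$. By \eqref{eq:ex} and Young's inequality,
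\[
\ex\le C\eta^2/g\le C\big(h^{-8}\eta^{10}+h^2g^{-5/4}\big).
\]
The same lemma gives $\int g^{-5/4}d\sigma_+\le C$.

Suppose $z=\exp_x(\eps(w_1,b))$ comes from $B_x$, and put $\ell=\ell(b)$ and $g_0:=\ell/2-w_1$. Since $|\ell(b')-\ell|\le8|b-b'|/\ell$, Lemma \ref{lem:lune}(c) gives $\Delta t\ge\ell(b')/2-w_1-C\eps^2\ge g_0-C\eta/\ell$. By \eqref{eq:ex} and Young's inequality,
\[
\ex\le C(\eta/\ell)^{5/3}g_0^{-2/3}\le C\big(h^{-8}\eta^{10}+h^{8/5}\ell^{-2}g_0^{-4/5}\big).
\]
Moreover $\int\ell^{-2}g_0^{-4/5}d\mu_x\le C\int_{\B^k}\ell^{-9/5}db\le C$.

Since also $\ex\le C$, we conclude that
\[
\int\ex\,d\pi\le Cr_\infty+C\int\min(1,h^2g^{-5/4})\,d\sigma_+^n+C\vartheta\int\min(1,h^{8/5}\ell^{-2}g_0^{-4/5})\,d\mu_x^n .
\]
By Hoeffding's inequality and $\vartheta\le C\eps\le Ch^{1/2}$, the right side is $O(r_\infty)$ with the required probability.

Finally, let $f$ be $1$-Lipschitz for $D$. Then $(f-t)(z')-(f-t)(z)\le\ex$, and $f-t$ has bounded oscillation on $B_x\cup B_y$. So \eqref{eq:diff} gives
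\[
\int(f-t)\,d(\mu_y^n-\mu_x^n)\le Ca\Big(\int\ex\,d\pi+|\hat\vartheta-\vartheta|\Big)\le Car_\infty .
\]
Kantorovich--Rubinstein duality completes the proof.
\end{proof}

\subsection{Proof of the global curvature bound}\label{sec:glob}

Take $\lambda=C\log n$. By Bernstein's inequality and union bounds, the following hold with probability at least $1-Cn^{-\alpha}$.
\begin{itemize}
\item Every ball of radius $\eps/4$ contains at least $cN$ data points, and $n_x\asymp N$ for all $x\in\X$.
\item For $x\in\X$, the shell $|d_\M(x,\cdot)-\eps|\le\beta\eps^3$ contains at most $C(\beta\eps^2N+\log n)$ data points.
\item For $x,y\in\X$ with $a\le1$, we have $n_\pm\le2n\mu(L_\pm)+C\log n$.
\end{itemize}
Chaining along a geodesic in steps of length at most $\eps$ gives $d_G\le4d_\M+2\eps$, by Lemma \ref{lem:dG}(b). The supports of $\mu_x^G$ and $\mu_x^n$ differ only within the shell. Bounding transport costs by total variation, we get
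\begin{align}
W_{1,G}(\mu_x^G,\mu_x^n)&\le C\eps\,(\beta\eps^2+\log n/N),\label{eq:balls}\\
W_{1,G}(\mu_x^n,\mu_y^n)&\le C_1a\eps+C\eps\log n/N\qquad(a\le1),\label{eq:tv}
\end{align}
where $C_1\ge1$ depends only on $\M$ and $\rho$. We fix
\begin{equation}\label{eq:a0}
a_0:=\phi(0)/(2C_1),\qquad c_*:=a_0/2 .
\end{equation}
After another union bound, we may assume the conclusions of Lemma \ref{lem:lin} for $f=t$ and of Proposition \ref{prop:meso} for the $O(n^2)$ pairs of centers used below.

\begin{proof}[Proof of Theorem \ref{thm:global}(i)]
Put $r:=\eps^2(\beta+\eps^2+E_q)$. We claim that linked points $x,y$ satisfy
\begin{equation}\label{eq:goal}
W_{1,G}(\mu_x^n,\mu_y^n)\le\Psi(\hat d(x,y))\,(1-\eps^2K)+C\eps r .
\end{equation}
By \eqref{eq:balls} and $\Psi\ge\eps\phi(0)$, this implies $W_{1,G}(\mu_x^G,\mu_y^G)\le\Psi(\hat d(x,y))(1-\eps^2K+Cr)$. Summing along a shortest path then proves the theorem.

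\textbf{Case 1:} $a\le a_0$. Here \eqref{eq:goal} follows from \eqref{eq:tv}, since $C_1a\eps\le\frac12\Psi(0)$.

In the other cases $|\hat d(x,y)-\delta|\le\beta\eps^3$, so we may replace $\Psi(\hat d(x,y))$ by $\eps(a+\phi(a))$. In Cases 2 and 3, let $\pi$ be the coupling of Proposition \ref{prop:meso}, and let $\pi_0$ be its restriction to $\{|D-a|\le a_0/2\}$. The $d_G$-cost of $\pi-\pi_0$ is $O(\eps r)$. Since $\phi^{1/q}$ is Lipschitz, for each $\theta>0$ we have
\begin{equation}\label{eq:phi}
\phi(D)\le(1+\theta)\phi(a)+C_\theta|D-a|^q .
\end{equation}

\textbf{Case 2:} $a_0\le a\le c_0$. The intersection $B_x\cap B_y$ contains a ball of radius $\eps/2$. So $\mu_x^n\wedge\mu_y^n$ has mass at least $4\theta$, for a constant $\theta>0$. Let $\varsigma$ be the minimum of the two marginals of $\pi_0$; its mass is at least $4\theta-Cr$. Define a measure on triples by
\[
\Gamma(z_1,z_2,z_3):=\tfrac12\,\varsigma(z_2)\;\pi_0(z=z_1\mid z'=z_2)\;\pi_0(z'=z_3\mid z=z_2).
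\]
Its two-point marginals satisfy $\Gamma_{12},\Gamma_{23}\le\pi_0/2$. Therefore
\[
\pi':=(\pi-\pi_0)+(\pi_0-\Gamma_{12}-\Gamma_{23})+\Gamma_{13}
\]
is a non-negative measure whose marginals differ by $\mu_y^n-\mu_x^n$. By duality, $W_{1,G}(\mu_x^n,\mu_y^n)\le\int d_G\,d\pi'$.

A merged jump pays the surcharge only once. Indeed, on the support of $\Gamma$ we have $c_*\le D_{12}+D_{23}\le3c_0$, so Lemma \ref{lem:dG}(b) and the monotonicity of $\phi$ give
\[
d_G(z_1,z_3)\le\eps\big(D_{12}+D_{23}+\phi(D_{12})+\beta\eps^2\big).
\]
Applying Lemma \ref{lem:dG}(b) to the unmerged jumps as well, we find
\[
\eps^{-1}W_{1,G}(\mu_x^n,\mu_y^n)\le\int D\,d\pi_0+\int\phi(D)\,d(\pi_0-\Gamma_{23})+Cr .
\]
The measure $\pi_0-\Gamma_{23}$ lies between $0$ and $\pi$, and its mass is at most $1-2\theta+Cr$. By \eqref{eq:phi} and Proposition \ref{prop:meso}, the right side is at most
\[
a(1-\eps^2K)+(1-\theta)\phi(a)+Cr .
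\]
This gives \eqref{eq:goal}, because $\eps^2K\le\theta$ for small $\eps$.

\textbf{Case 3:} $c_0\le a\le c_1-c_0$. By Lemma \ref{lem:dG}(b),
\begin{equation}\label{eq:case3}
\eps^{-1}W_{1,G}(\mu_x^n,\mu_y^n)\le a(1-\eps^2\Rc)+\int\phi(D)\,d\pi_0+Cr .
\end{equation}
Since $\phi(a)=0$, the integral is $O(r)$ by \eqref{eq:phi}. This argument does not require the centers to be data points.

\textbf{Case 4:} $c_1-c_0\le a\le c_1+\beta\eps^2$. Then $a/2\in[c_0,c_1-c_0]$. Apply Case 3 to the pairs $(x,o)$ and $(o,y)$, and add the two bounds.
\end{proof}

\subsection{Pointwise consistency}

\begin{proof}[Proof of Theorem \ref{thm:pair}(i)]
The lower bound on $W_1$ follows from \eqref{eq:split} and Lemma \ref{lem:lin}. The upper bound follows from Proposition \ref{prop:short} and Lemma \ref{lem:lin} if $a\le1$, and from Proposition \ref{prop:meso} with $a_0=1$ and $q=\infty$ if $a\ge1$.
\end{proof}

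\begin{proof}[Proof of Theorem \ref{thm:point}(i)]
Work on the event of section \ref{sec:glob} with $q=\infty$, and put $r:=\eps^2(\beta+\eps^2+E_\infty)$. Since $a\ge2c_0$, we have $D\ge c_0$ on the support of $\pi_0$. Thus \eqref{eq:case3} holds and its integral vanishes. In the other direction, Lemma \ref{lem:dG}(a), \eqref{eq:split} and Lemma \ref{lem:lin} give
\[
\eps^{-1}W_{1,G}(\mu_x^n,\mu_y^n)\ge(1-C\beta\eps^2)S\ge a(1-\eps^2\Rc)-Cr .
\]
To conclude, use \eqref{eq:balls} and the estimate $d_G(x,y)=\delta+O(\beta\eps^3)$ from Lemma \ref{lem:dG}.
\end{proof}

\subsection{Optimality of the error terms}

Let $W_\Psi\ge W_1$ be the Wasserstein distance of the metric $\Psi(d_\M(z,z'))\one_{z\ne z'}$. The first assertion of the next proposition is Theorem \ref{thm:pair}(ii).

\begin{proposition}\label{prop:low}
In the setting of section \ref{sec:local}, with probability at least $e^{-C\lambda}$,
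\begin{equation}\label{eq:low}
\delta^{-1}W_1(\mu_x^n,\mu_y^n)\ge1-\eps^2\Rc+c\Big(\sqrt{\lambda/N_\delta}+N_\delta^{-2/k}\Big)-C\eps^4 .
\end{equation}
If $\psi$ has exact order $q$ and $c_0\le a\le c_0+4N^{-1/m}$, the same holds with $W_\Psi$ and $k_q$ in place of $W_1$ and $k$.
\end{proposition}
\begin{proof}
Step 1 proves \eqref{eq:low} without the term $N_\delta^{-2/k}$. This suffices unless that term exceeds a large multiple of $\sqrt{\lambda/N_\delta}$. In that case we use \eqref{eq:split}, the bound on the excess from Step 2, and the bound $S/a\ge1-\eps^2\Rc-C(\eps^4+N_\delta^{-1/2})$, which holds with probability at least $0.9$ by Lemma \ref{lem:lin}. For $W_\Psi$, Step 3 replaces Step 2.

Let $\mathcal F$ record which sample points lie in $L_+$, and the positions of all the others. Given $\mathcal F$, the points in $L_+$ are i.i.d.\ with law $\sigma_+$. We work on the $\mathcal F$-measurable event that $n_\pm\asymp N_\delta$ and $n_x,n_y\asymp N$, which has probability at least $0.99$.

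\textbf{Step 1: fluctuations of $S$.} Put $\bar t=\int t\,d\sigma_+$ and write
\[
S=S_0+\frac1{n_y}\sum_{z\in L_+}(t(z)-\bar t),
\]
where the sum runs over sample points. Then $S_0$ is $\mathcal F$-measurable. Apply Lemma \ref{lem:lin} to the function equal to $\bar t$ on $L_+$ and to $t$ elsewhere. It gives $S_0/a\ge1-\eps^2\Rc-C(\eps^4+N_\delta^{-1/2})$ with probability at least $0.9$.

The summands are centered and bounded, with variance at least $c$. A sum of $l$ of them has second moment $\asymp l$ and fourth moment $O(l^2)$. So its positive part has mean at least $c\sqrt l$, and by the Paley--Zygmund inequality it exceeds $c\sqrt l$ with probability at least $c$. Splitting the sum into $j\le n_+$ nearly equal blocks shows that it exceeds $c\sqrt{jn_+}$ with probability at least $c^j$. Then $S-S_0\ge ca\sqrt{j/N_\delta}$. Take $j$ to be a large multiple of $\lceil\lambda\rceil$.

\textbf{Step 2: transversal matching.} We show that, with probability at least $3/4$,
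\begin{equation}\label{eq:step2}
\eps^{-1}W_1(\mu_x^n,\mu_y^n)-S\ge a\,(cN_\delta^{-2/k}-C\eps^4).
\end{equation}
Choose an optimal coupling that leaves $\mu_x^n\wedge\mu_y^n$ in place. Each sample point of $L_+$ receives mass $1/n_y$, and at most $(n_+-n_-)_+/n_y$ is moved out of $B_x\cap B_y$. So at least $\min(n_+,n_-)/n_y$ goes from $L_-$ to $L_+$.

Let $h=c'N_\delta^{-1/k}$ with $c'$ small. If $h<\eps^2$, then \eqref{eq:step2} is trivial. Otherwise, by Lemma \ref{lem:lune}(a), the points whose $u$-coordinate is within $h$ of that of some sample point of $L_-$ form a set of $\sigma_+$-measure at most $Cn_-h^k\le Cc'^k$. By Markov's inequality, with conditional probability at least $0.9$ this set contains at most $\frac12\min(n_+,n_-)$ sample points of $L_+$. Then mass at least $ca$ is moved with $|\Delta u|\ge h$, and \eqref{eq:step2} follows from $\ex\ge c|\Delta u|^2$.

\textbf{Step 3: the effect of the profile.} Let $\pi$ be optimal for $W_\Psi$, and put
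\[
X:=\eps^{-1}W_\Psi(\mu_x^n,\mu_y^n)-S=\int\big(\ex+\phi(D)\one_{z\ne z'}\big)d\pi,\qquad Y:=X+\eps^4+N^{-q/m}\le C .
\]
We show that $Y\ge cN^{-2/k_q}$ with probability at least $3/4$. Since $q>2$, we have $q/m>2/k_q$, so this implies $X\ge cN^{-2/k_q}-C\eps^4$.

Let $\chi:\R^k\to[0,1]$ be a fixed Lipschitz function equal to $1$ where $\ell\le c_0/4$ and to $0$ where $\ell\ge c_0/2$. Write $\chi=\chi(u(z))$ and $\chi'=\chi(u(z'))$. By Lemma \ref{lem:geo}(a), points with $\chi(u)>0$ have $t>0$ if they lie in $B_y$ and $t<0$ if they lie in $B_x$. Hence $z'\notin B_x$, and in particular $z\ne z'$, whenever $\chi'>0$. Now
\[
\chi'(\Delta t-a)=\big[\chi'\,(t(z')-\tfrac a2)-\chi\,(t(z)+\tfrac a2)\big]-(\chi'-\chi)(t(z)+\tfrac a2).
\]
The $\pi$-integral of the bracket depends only on the marginals. By Lemma \ref{lem:geo}(a),(c) and Chebyshev's inequality, it is $O(\eps^2+N^{-1/2})$ with probability at least $0.95$. The integral of the last term is at most $C\int|\Delta u|\,d\pi\le C\sqrt X$ in absolute value. Since $|a-c_0|\le4N^{-1/m}$, we obtain $\int\chi'(\Delta t-c_0)\,d\pi\le CY^{1/q}$. On the other hand, exact order gives $(c_0-\Delta t)_+\le C\phi(D)^{1/q}+\ex$, so $\int\chi'(c_0-\Delta t)_+\,d\pi\le CY^{1/q}$. Together,
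\begin{equation}\label{eq:rigid}
\int\chi'\,|\Delta t-c_0|\,d\pi\le CY^{1/q},\qquad \int|\Delta u|^2d\pi\le CY .
\end{equation}

The set $\Lambda:=\{z'\in B_y:\chi'=1\}$ is disjoint from $B_x$ and has measure $\asymp\eps^m$. So $\mu_y^n(\Lambda)\ge c$ with probability at least $0.95$. Say that $z'\in\Lambda$ is \emph{served at level $\tau$} if some sample point $z\in B_x$ has $|\Delta u|\le\tau^{1/2}$ and $|\Delta t-c_0|\le\tau^{1/q}$. By \eqref{eq:rigid} and Markov's inequality, at least half of the sample points in $\Lambda$ are served at level $CY$. Given the sample outside $\Lambda$, however, each is served at level $\tau_0=c'N^{-2/k_q}$ with probability at most $Cn_x\tau_0^{k_q/2}\le Cc'^{k_q/2}$. For small $c'$, with probability at least $0.95$ fewer than half are served at level $\tau_0$. Hence $CY>\tau_0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:point}(ii) and \ref{thm:global}(ii)]
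For a profile of exact order $q$ put $a_*=c_0$. For the claims involving $E_\infty$ put $a_*=2c_0$ and $q=\infty$. Let $\lambda=c'\log(1/\eps)$ with $c'$ small. Call a pair of data points \emph{bad} if \eqref{eq:low} holds with $W_\Psi$ and $k_q$.

Let $v_*\in T_{p_*}\M$ minimize $\Rc$. Choose at least $c\eps^{-m/2}$ disjoint balls $\Omega_i$ of radius $(c_1+2)\eps$, with centers $p_i$ within $\sqrt\eps$ of $p_*$. Let $v_i$ be the parallel transport of $v_*$ to $p_i$, and let $A_i^\pm$ be the balls of radius $n^{-1/m}$ around
\[
\exp_{p_i}\big(\pm\tfrac12(a_*+2N^{-1/m})\,\eps v_i\big).
\]
Every pair in $A_i^-\times A_i^+$ has $a_*\le a\le a_*+4N^{-1/m}$. Its direction $v_{xy}$ is within $C(\sqrt\eps+N^{-1/m})$ of the minimizer $v_*$, so
\begin{equation}\label{eq:nearmin}
\Rc(v_{xy})\le K+C(\eps+N^{-2/m})\le K+C(\eps+\eps^{-1}N^{-4/m})\le K+C\eps(1+E_q).
\end{equation}

Condition on which data points fall in each $\Omega_i$. With probability at least $1-Cn^{-\alpha}$, their numbers are all within a factor $2$ of $n\mu(\Omega_i)$. The configurations in the different $\Omega_i$ are now independent. Let $Z_i'$ count the data pairs in $A_i^-\times A_i^+$, and let $Z_i\le Z_i'$ count the bad ones. Both depend only on the points in $\Omega_i$. We have $\E Z_i'\ge c$ and $\E Z_i'^2\le C$, and Proposition \ref{prop:low} gives $\E Z_i\ge e^{-C\lambda}\E Z_i'$. Thus
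\[
\mathbb P(Z_i>0)\ge(\E Z_i)^2/\E Z_i'^2\ge c\eps^{m/4}.
\]
So some $Z_i$ is positive, except with probability $\exp(-c\eps^{-m/4})$.

For a bad pair counted by $Z_i$, Lemma \ref{lem:dG}(c) gives $d_G(x,y)=\delta$ and $W_{1,G}\ge W_\Psi$. If $\eps\le n^{-1/(m+9)}$, then $\lambda\ge c\log n$. Otherwise the first summand of \eqref{eq:Eq} is $O(\eps^2)$. In both cases
\[
\eps^{-2}\kappa_G(x,y)\le\Rc(v_{xy})-cE_q+C\eps^2 .
\]
This proves Theorem \ref{thm:point}(ii), and with \eqref{eq:nearmin} it proves Theorem \ref{thm:global}(ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:plain}}

Put $N_*:=n^{1-2/m}\eps^k$. Condition (a) says that $N_*\eps^{\bar k}\to\infty$, or equivalently $\eps^{-2}N_*^{-2/\bar k}\to0$. A pair at distance $\delta=\xi n^{-2/m}$ has $N_\delta=\xi N_*$.

Assume (a), and fix a large $L$. Except with probability $CL^{-m}$, all data pairs have $\xi\ge1/L$. To each pair with $\xi\ge1/L$ and $\delta\le\eps$, apply Theorem \ref{thm:pair}(i) with $\lambda=L^2\xi$. The resulting error is at most $C\eps^2+C_L\eps^{-2}N_*^{-2/\bar k}$, which tends to $0$. The expected number of pairs for which the estimate fails is at most $C\int_0^\infty\xi^{m-1}e^{-L^2\xi}d\xi\le CL^{-2m}$. Letting $L\to\infty$ proves (b).

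If $\delta>\eps$, cut a minimizing geodesic into pieces of length between $\eps/2$ and $\eps$. Apply Proposition \ref{prop:meso} with $q=\infty$ and $\lambda=C\log n$ to each piece, and add. With high probability, $\eps^{-2}\kappa_n\ge K-C(\eps^2+E_\infty)$ for all such pairs. Here $E_\infty\to0$, because $N=N_*n^{2/m}\eps\ge N_*n^{1/m}$. Finally, since $N\to\infty$, with high probability there are data pairs with $\delta\le\eps$ and $\Rc(v_{xy})=K+o(1)$. Together with (b), this proves (c).

Now suppose that $N_*\eps^{\bar k}$ is bounded along a subsequence. Define $\delta\le\eps$ by $N_\delta=\min(N,\theta\eps^{-\bar k})$, with $\theta>0$ small. Then $n^2\delta^m$ is bounded below, $N_\delta\to\infty$, and $\eps^{-2}N_\delta^{-2/\bar k}\ge\theta^{-2/\bar k}$. By Theorem \ref{thm:pair}(ii) with $\lambda=1$, if $\theta$ is small enough, a pair at distance in $[\delta/2,\delta]$ has $\eps^{-2}\kappa_n\le K-1$ with conditional probability at least $c$. Let $Z'$ count the pairs at such a distance, and let $Z\le Z'$ count those among them with $\eps^{-2}\kappa_n\le K-1$. Then $\E Z\ge c\,\E Z'\asymp n^2\delta^m$ and
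\[
\E Z'^2\le(\E Z')^2+Cn^3\delta^{2m}+\E Z' .
\]
So $\mathbb P(Z>0)\ge(\E Z)^2/\E Z'^2$ is bounded below along the subsequence, and both (b) and (c) fail. \qed

\section{Applications}\label{sec:app}

Lipschitz contraction of graph heat flows was the main application of the global bound in \cite{GTW}. For the random walk Laplacian, Theorem \ref{thm:global} gives contraction at the full rate $K$. Let $\mathcal Af(x):=\int f\,d\mu_x^G$ and $\mathcal L:=\eps^{-2}(I-\mathcal A)$, and let $\mathrm{Lip}_G$ be the Lipschitz seminorm of $d_G$.

\begin{corollary}
On the event of Theorem \ref{thm:global}(i), for all $f:\X\to\R$ and $\tau\ge0$,
\[
\mathrm{Lip}_G(e^{-\tau\mathcal L}f)\le e^{-K_G\tau}\,\mathrm{Lip}_G(f),\qquad K_G:=K-C(\beta+\eps^2+E_q).
\]
\end{corollary}
\begin{proof}
By duality, $\mathrm{Lip}_G(\mathcal Af)\le(1-\eps^2K_G)\mathrm{Lip}_G(f)$. Apply this to each term of the series $e^{-\tau\mathcal L}=e^{-\tau/\eps^2}\sum_{j\ge0}(\tau/\eps^2)^j\mathcal A^j/j!$.
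\end{proof}

\section{Conclusions}\label{sec:concl}

The sampling error of Ollivier's curvature has two sources: the fluctuation of a linear statistic, and a quadratic matching cost across the transport rays. We have determined the order of both, derived the exact scalings for pointwise and global consistency, and shown that curvature lower bounds pass to the graph without loss.

Our lower bounds concern $\kappa_n$ and $\kappa_G$; they are not minimax bounds over all estimators of Ricci curvature. We have not identified the leading constants, or the coefficient of the $O(\eps^2)$ bias. For $m\ge5$ and a profile with no exact order, our results place the global threshold only between the pointwise one and $n\eps^{2m}\to\infty$. Noisy samples and unweighted graph distances are not covered.

\appendix
\section{Proof of Proposition \ref{prop:est}}

Put $j=\lceil\log^2n\rceil$ and $s=(j/n)^{1/m}$. Since $E_\infty\le1$, we have $N\ge\eps^{-4}$, and so $\log n\le C\log N$. As $2/m>1/\bar k$,
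\[
s^2/\eps^2=(j/N)^{2/m}\le CN^{-1/\bar k},\qquad 2N^{-1/\bar k}\le\eps^2+\eps^{-2}N^{-2/\bar k}\le\eps^2+E_\infty .
\]

If $d_\M(x,y)>3c_1\eps$, then $\hat d(x,y)\ge|x-y|\ge2c_1\eps$, and there is nothing to prove. Let $\delta=d_\M(x,y)\le3c_1\eps$, and view the geodesic $\gamma$ as a curve in $\R^d$. The vector $\ddot\gamma(0)$ is normal to $\M$, and $\langle\dot\gamma,\dddot\gamma\rangle=-|\ddot\gamma|^2$. Taylor expansion at the midpoint gives
\[
|x-y|^2=\delta^2-\tfrac1{12}|\ddot\gamma(0)|^2\delta^4+O(\delta^6),\qquad \bar x:=\tfrac12(x+y)=o+\tfrac18\delta^2\ddot\gamma(0)+O(\delta^4).
\]
So $h:=\operatorname{dist}(\bar x,\M)=\frac18\delta^2|\ddot\gamma(0)|+O(\delta^4)$, and $|x-y|^2+\frac{16}3h^2=\delta^2+O(\delta^6)$.

We claim that $|h_{xy}-h|\le Cs^2$. By Chernoff bounds on a net, with probability at least $1-Cn^{-\alpha}$ the following three statements hold for a small $c'$. Every ball in $\M$ of radius $Cs$ contains at least $j$ data points. Every ball of radius $4c's$ contains fewer than $j$. Every ball of radius $c's/10$ contains at least one.

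Let $p$ be the point of $\M$ closest to $\bar x$. For $z\in\M$, the component of $z-p$ normal to $T_p\M$ is $O(|z-p|^2)$. Hence $|z-\bar x|^2-h^2=(1+O(\eps^2))|z-p|^2$. The $j$ nearest data points to $\bar x$ therefore lie within $Cs$ of $p$, and they include all data points within $c's$ of $p$. By the first property, their convex hull lies within $Cs^2$ of $p+T_p\M$, so $h_{xy}\ge h-Cs^2$. By the second, their projections to $p+T_p\M$ meet every open half-space whose boundary contains $p$. So $p$ lies in the convex hull of the projections, and $h_{xy}\le h+Cs^2$. This proves the claim.

It follows that $|\hat d(x,y)^2-\delta^2|\le C(\eps^6+\eps^2s^2)$. The map $\xi\mapsto\Pi(\sqrt\xi)$ is $(2c_*\eps)^{-1}$-Lipschitz, so
\[
|\Pi(\hat d(x,y))-\Pi(\delta)|\le C(\eps^2+s^2/\eps^2)\,\eps^3\le C(\eps^2+N^{-1/\bar k})\,\eps^3 ,
\]
which is the stated accuracy. \qed

\end{document}
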